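\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Eo}{\mathbf{H}^{\circ}}

\begin{document}

\title{Fre{\u\i}man's theorem in vector spaces with several cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset $A$ of an $\F_2$-vector space with $|A+A|\leq K|A|$ lies in a coset of size at most $F(K)|A|$, and the optimal $F(K)$ was found by Even-Zohar. We prove the stronger statement that $A$ lies in $M$ cosets of a subspace of size at most $2^{1-M}F(K)|A|$, for every $M\leq 2K-O(\sqrt K)$. We also show that $(\binom{2k}{k}+\epsilon)K$ cosets of a subspace of size $2^{O_{k,\epsilon}(K^{1/(k+1)})}|A|$ suffice. Hamming balls show that the range of $M$, the constants $\binom{2k}{k}$ and the exponents $1/(k+1)$ are best possible.
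\end{abstract}

\maketitle

\section{Introduction}

For subsets $A,B$ of an abelian group write $A+B=\{a+b:a\in A,\ b\in B\}$. A finite non-empty set $A$ has \emph{doubling at most $K$} if $|A+A|\leq K|A|$. Our starting point is Ruzsa's analogue \cite{Ru} of Fre{\u\i}man's theorem.

\begin{theorem}\label{FR}
Every set $A$ of doubling at most $K$ in an $\F_2$-vector space lies in a coset of size at most $F(K)|A|$, where $F(K)$ depends only on $K$.
\end{theorem}

From now on $F(K)$ denotes the least admissible value. Green and Ruzsa \cite{GR} proved $F(K)\leq 2^{O(K^2)}$, and Sanders \cite{Sa} lowered this to $2^{O(K^{3/2}\log K)}$. Green and Tao \cite{GT} obtained $2^{2K+O(\sqrt K\log K)}$ and Konyagin \cite{Ko} obtained $2^{2K+O(\log K)}$. Finally Even-Zohar \cite{EZ} calculated $F(K)$ exactly; it is $\Theta(4^K/K)$. For groups of other exponents see Even-Zohar and Lovett \cite{EZL}, and Jing, Kong and Roy \cite{JKR}, who also report independent work of Fox and Pham.

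The bound in Theorem \ref{FR} therefore cannot be lowered, but we shall show that the same bound holds with a much stronger conclusion. Let $F_M(K)$ be the least number such that every $A$ as in Theorem \ref{FR} lies in at most $M$ cosets of a subspace of size at most $F_M(K)|A|$. Then $F_1=F$. At the other extreme, the proof of Marton's conjecture by Gowers, Green, Manners and Tao \cite{GGMT} gives
\begin{equation}\label{pfr}
F_M(K)\leq 1\quad\text{for } M\geq 2K^{12}.
\end{equation}
Two cosets can be merged by doubling the subspace, so $2^{M-1}F_M(K)$ is non-decreasing in the integer $M$. Our first result says that it is constant until $M$ is nearly $2K$.

\begin{theorem}\label{exact}
Let $A$ be a set of doubling at most $K$ in an $\F_2$-vector space. There is a subspace $H$ with $|H|\leq 2^{O(\sqrt K)}|A|$ such that the number $N$ of cosets of $H$ meeting $A$ satisfies
\begin{equation*}
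N\leq 2K\quad\text{and}\quad 2^{N-1}|H|\leq F(K)|A|.
\end{equation*}
Consequently there is an absolute constant $C$ such that
\begin{equation}\label{formula}
F_M(K)=2^{1-M}F(K)\quad\text{for all integers }1\leq M\leq 2K-C\sqrt K.
\end{equation}
\end{theorem}

The second result describes what happens beyond $2K$ cosets.

\begin{theorem}\label{main}
Let $k\geq1$ be an integer and let $\epsilon>0$. Every set $A$ of doubling at most $K$ in an $\F_2$-vector space lies in at most $(\binom{2k}{k}+\epsilon)K$ cosets of a subspace of size at most $2^{O_{k,\epsilon}(K^{1/(k+1)})}|A|$.
\end{theorem}

To see that these results are sharp, let $A$ be the Hamming ball of radius $k$ in $\F_2^n$, with $n$ as large as possible subject to $A$ having doubling at most $K$. As $K\to\infty$ we have $K\sim k!\,n^k/(2k)!$ and $|A|\sim\binom{2k}{k}K$. Modulo a subspace of dimension $h$, at least $n-h$ of the basis vectors remain independent, so $A$ meets at least $\binom{n-h}{k}$ cosets. Hence, for fixed $0<\lambda<\binom{2k}{k}$,
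\begin{equation}\label{lower}
\log_2F_{\lambda K}(K)\geq\Big(\tbinom{2k}{k}^{1/k}-\lambda^{1/k}-o(1)\Big)(k!\,K)^{1/k}.
\end{equation}
For $k=\lambda=2$ the right side is $(\sqrt{12}-2-o(1))\sqrt K$, so for large $K$ the identity in (\ref{formula}) fails once $M\geq 2K-\sqrt K$. Combining (\ref{lower}) with the two theorems, we obtain
\begin{equation*}
\log_2F_{\lambda K}(K)=
\begin{cases}
(2-\lambda)K-\log_2K+O(1)&\text{if }0<\lambda<2,\\
\Theta_\lambda(K^{1/2})&\text{if }2\leq\lambda<6,\\
\Theta_\lambda(K^{1/k})&\text{if }\binom{2k-2}{k-1}<\lambda<\binom{2k}{k},\ k\geq3,
\end{cases}
\end{equation*}
for fixed $\lambda$ and large $K$. Put another way, suppose that subspaces of size up to $2^t|A|$ are allowed, where $t/K^{1/(k+1)}\to\infty$ and $t/K^{1/k}\to0$. Then the number of cosets needed in the worst case is $(\binom{2k}{k}+o(1))K$.

The closest earlier work in this direction concerns entropy. Park \cite{Pa}, sharpening a theorem of Cohen and Zakharov, showed that a random vector $X$ over $\F_2$ has entropy at most $(1+\epsilon)(\Ent(X+X')-\Ent(X))$ modulo some subspace of dimension $2^{O(1/\epsilon)}\Ent(X)$. Here $X'$ is an independent copy of $X$ and $0<\epsilon\leq1$. That result corresponds to $K^{1+\epsilon}$ cosets in an averaged sense, whereas we cover all of $A$ and find the optimal multiple of $K$.

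\section{Proof of Theorem \ref{main}}

The model to keep in mind is the Hamming ball. A typical element is a sum of $k$ basis vectors, and the $2k$ basis vectors in a typical sum of two elements can be dealt into two hands in $\binom{2k}{k}$ ways. We recover enough of this picture in general in four steps.
\begin{itemize}
\item \emph{(Passing to quotients)} We reduce to sets which shrink very little modulo any subgroup with few generators.
\item \emph{(Counting representations)} For such sets a typical sum of $m$ elements has only $m^{O(m)}$ representations.
\item \emph{(Supports and shuffles)} We deduce that, in a sum-preserving bijection of tuples, each output essentially depends on at most $k$ inputs.
\item \emph{(Set pairs)} An inequality of Bollob\'as then limits a typical sum of two elements to $\binom{2k}{k}$ representations.
\end{itemize}
Passing to a quotient which admits no cheap collapse is also the first step in \cite{Pa}. The second step compares rows and columns of an array, in the spirit of the entropy calculations in \cite{GGMT,GGMT2,Pa}. The composition of additive relations in the third is related to the long chains of Kothari and Manohar \cite{KM}.

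\subsection{Passing to quotients}
We work in an arbitrary abelian group. The \emph{rank} of a subgroup $V$ is its least number of generators, and $X/V$ is the image of the finite set $X$ modulo $V$. An element of $X$ is \emph{crowded} modulo $V$ if its coset contains another element of $X$. There are at most $2(|X|-|X/V|)$ crowded elements.

Call $(X,Y)$ a \emph{$K$-pair} if $\emptyset\neq Y\subset X$ and $|X+Y|\leq K|Y|$. The next lemma is \cite[Proposition 1.1]{JKR}; we include its short proof.

\begin{lemma}\label{level}
If $(X,Y)$ is a $K$-pair and $V$ is a subgroup, then $(X/V,Y')$ is a $K$-pair for some $Y'\subset Y/V$.
\end{lemma}
\begin{proof}
Let $Y_j$ be the set of cosets containing at least $j$ elements of $Y$. Each coset in $X/V+Y_j$ contains at least $j$ elements of $X+Y$. Hence $\sum_{j\geq1}|X/V+Y_j|\leq|X+Y|\leq K\sum_{j\geq1}|Y_j|$, and some non-empty $Y_j$ will do.
\end{proof}

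Most of our work goes into the following statement.

\begin{proposition}\label{key}
For every $k\geq1$ and $\epsilon>0$ there is $c>0$ with the following property. Let $X,Y$ be finite non-empty subsets of an abelian group with
\begin{equation}\label{hyp}
|X||Y|\geq\Big(\tbinom{2k}{k}+\epsilon\Big)|X+Y|.
\end{equation}
Then for some $Z\in\{X,Y\}$ there is a subgroup $V$ of rank at most $c^{-1}|Z|^{1/(k+1)}$ with $|Z/V|\leq(1-c)|Z|$.
\end{proposition}

We first show how it is used.

\begin{proposition}\label{iterate}
Let $(X,Y)$ be a $K$-pair with $|X|\leq(2K)^C$, where $C$ is a positive integer. Then there is a subgroup $V$ of rank $O_{k,\epsilon,C}(K^{1/(k+1)})$ with $|X/V|\leq(\binom{2k}{k}+\epsilon)K$.
\end{proposition}
\begin{proof}
As long as $|X|>(\binom{2k}{k}+\epsilon)K$, inequality (\ref{hyp}) holds. We apply Proposition \ref{key}, and use Lemma \ref{level} to pass to a $K$-pair in the quotient. Neither set grows, and $|X|^{1/(k+1)}+|Y|^{1/(k+1)}$ falls by at least $c|Z|^{1/(k+1)}/(k+1)$. This is at least $c^2/(k+1)$ times the rank just used. The process therefore stops, with total rank $O_{k,\epsilon}(|X|^{1/(k+1)})$.

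Run this process first with $C(k+1)$ in place of $k$. It uses rank $O_{k,\epsilon,C}(K^{1/(k+1)})$ and leaves a $K$-pair whose sets have size $O_{k,\epsilon,C}(K)$. Then run it with $k$ itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{pfr}) there is a subspace $H$ with $|H|\leq|A|$ and $|A/H|\leq2K^{12}$. Lemma \ref{level}, applied to $(A,A)$, gives a $K$-pair $(A/H,Y)$. Take the preimage of the subspace supplied by Proposition \ref{iterate}.
\end{proof}

\subsection{Counting representations}
For the rest of this section fix $k$ and $\epsilon$, and assume that Proposition \ref{key} is false. For each integer $\nu\geq2$ take a counterexample $X=X_\nu$, $Y=Y_\nu$ with $c=1/\nu$. Then for both $Z=X$ and $Z=Y$,
\begin{equation}\label{sparse}
\begin{gathered}
\text{at most $2|Z|/\nu$ elements of $Z$ are crowded modulo}\\
\text{any given subgroup of rank at most $\nu|Z|^{1/(k+1)}$.}
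\end{gathered}
\end{equation}
If $|Y|\leq\nu|X|^{1/(k+1)}$ then $|X+Y|\geq|X/\langle Y\rangle||Y|\geq|X||Y|/2$, contrary to (\ref{hyp}). The same applies with $X$ and $Y$ exchanged. Putting $D=\min(|X|,|Y|)^{1/(k+1)}$ and $C_0=(k+1)(k+2)$, we therefore have $D>1$ and $|X||Y|\leq D^{C_0}$.

Let $\Omega_m=X^m\times Y^m$, with the uniform measure. Each coordinate has a \emph{type}, $X$ or $Y$, and we reorder coordinates freely. For $\omega\in\Omega_m$ let $\Sigma\omega$ be the sum of its coordinates, and let $r_m(\omega)$ be the number of elements of $\Omega_m$ with the same sum. We write $\Ent$ for Shannon entropy, with natural logarithms.

\begin{lemma}\label{reps}
For fixed positive integers $m$ and $R$, as $\nu\to\infty$,
\begin{equation*}
\E\log\min(r_m,R)\leq C_0m\log 2m+o(1).
\end{equation*}
\end{lemma}
\begin{proof}
Split each fibre of $\Sigma$ having at least $R$ elements into \emph{classes} of size between $R$ and $2R$, and make each smaller fibre a single class. Let $E$ be the entropy of $\omega\in\Omega_m$ conditional on its class, so that $E\geq\E\log\min(r_m,R)$. Let $h(a)$ be the entropy of $\Sigma$ on $\Omega_a$.

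For a positive integer $a\leq D$ form an array of independent entries with $2m$ rows and $2a$ columns. The $(i,j)$ entry is uniform on $X$ if $i+j$ is even, and on $Y$ otherwise. Thus each row is uniform on $\Omega_a$ and each column on $\Omega_m$. Let $\mathcal R$ be the list of row sums and $\mathcal C$ the list of classes of the columns. Each list determines the sum of the whole array, so
\begin{equation}\label{array}
2m\,h(a)-h(2ma)\geq\Ent(\mathcal R\mid\mathcal C)=2aE-\Ent(\text{array}\mid\mathcal R,\mathcal C).
\end{equation}

Let $V_j$ be generated by all coordinates of all members of the classes of the columns other than the $j$th. It is independent of column $j$. Its rank is at most $8amR$, which is at most $\nu D$ for large $\nu$. Now $\mathcal R$ and $\mathcal C$ determine $V_j$, and determine every entry of column $j$ modulo $V_j$. They therefore determine the column unless one of its entries is crowded. By (\ref{sparse}) this has probability at most $4m/\nu$, and even then there are at most $2R$ possibilities for the column. So the last entropy in (\ref{array}) is at most $2a(4m/\nu)\log2R$, and
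\begin{equation*}
\frac{h(a)}{a}-\frac{h(2ma)}{2ma}\geq\frac Em-\frac{4\log2R}{\nu}.
\end{equation*}
Sum this over those $a\in\{1,2m,(2m)^2,\dots\}$ which are at most $D$. There are at least $\log D/\log2m$ of them, and the left sides total at most $h(1)\leq C_0\log D$.
\end{proof}

\subsection{Supports}
We now take an ultraproduct of the counterexamples along a non-principal ultrafilter, keeping the same notation. Thus $X$ and $Y$ are hyperfinite, $\nu$ is an unbounded integer, and (\ref{sparse}) holds for internal subgroups. Tuples have standard finite length.

A \emph{variable} is an internal function on a hyperfinite set carrying the uniform measure. The words `almost surely' and `positive probability' refer to the associated Loeb measure \cite{Lo}. For variables $f,g$ and a point $\omega$ put
\begin{equation*}
\iota(f\mid g)(\omega)=\log\frac{|\{\omega':g(\omega')=g(\omega)\}|}{|\{\omega':f(\omega')=f(\omega),\ g(\omega')=g(\omega)\}|}.
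\end{equation*}
Let $\Lambda$ be the quotient of the hyperreals by the bounded hyperreals, a totally ordered $\mathbb Q$-vector space. Write $\delta(f\mid g)$ for the image of $\iota(f\mid g)$ in $\Lambda$, and $\delta(f)$ when $g$ is constant. This is a version of Hrushovski's fine pseudofinite dimension \cite{Hr}. Note that it is a function of $\omega$. Relations involving $\delta$ are read in $\Lambda$, and the following hold almost surely.
\begin{itemize}
\item[(a)] $\delta(f\mid g)\geq0$ and $\delta(f,g\mid h)=\delta(g\mid h)+\delta(f\mid g,h)$.
\item[(b)] $\delta(f\mid g,h)\leq\delta(f\mid g)$, with equality if $h$ is independent of $(f,g)$.
\item[(c)] If $W(g)$ is a hyperfinite set depending internally on $g$, then $\delta(f\mid g)\leq\log|W(g)|$ on the event $f\in W(g)$.
\end{itemize}
Indeed, (a) and the equality in (b) already hold for $\iota$. The variable $\rho=\exp(\iota(f\mid g,h)-\iota(f\mid g))$ has mean at most $1$, so it is almost surely bounded, which gives (b). Similarly the variable equal to $e^{\iota(f\mid g)}/|W(g)|$ when $f\in W(g)$, and to $0$ otherwise, has mean at most $1$, which gives (c).

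Let $\Eo(f\mid g)\in[0,\infty]$ be the Loeb integral of the standard part of $\iota(f\mid g)$. This also satisfies (a) and (b); for the inequality in (b), take standard parts in $\iota(f\mid g,h)+1\leq\iota(f\mid g)+\rho$ and integrate. Lemma \ref{reps} and monotone convergence give
\begin{equation}\label{total}
\Eo(\omega\mid\Sigma\omega)\leq C_0m\log2m\quad\text{on }\Omega_m.
\end{equation}

Now let $\omega=(\omega_i)_{i\in I}$ be uniform on a finite product of copies of $X$ and $Y$. For $T\subset I$ write $\omega_T=(\omega_i)_{i\in T}$, and define
\begin{equation*}
d_T(f)=\delta(f\mid\omega_{I\setminus T}),\qquad S(f)=\{i\in I:d_{\{i\}}(f)>0\}.
\end{equation*}
We call the random set $S(f)$ the \emph{support} of $f$. It consists of those $i$ for which resampling $\omega_i$ has only an infinitesimal chance of preserving the value of $f$. Adjoining coordinates on which $f$ does not depend changes neither $d_T(f)$ nor $S(f)$.

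\begin{lemma}\label{support}
For variables $f,g$ the following hold almost surely, for all $T,T'\subset I$.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $d_T(f)\leq d_{T\cup T'}(f)\leq d_T(f)+d_{T'}(f)$. In particular $d_T(f)=d_{T\cap S(f)}(f)$.
\item $S(f,g)=S(f)\cup S(g)$. In particular $S(f)\subset S(g)$ if $f$ is a function of $g$.
\item On the event $S(f)\cap S(g)=\emptyset$ we have $d_T(f,g)=d_T(f)+d_T(g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $I$ has finitely many subsets, we may apply (a) and (b) with subsets depending on $\omega$. The first inequality in (i) is (b). For the second we may take $T,T'$ disjoint. With $J=I\setminus(T\cup T')$, expanding $\delta(f,\omega_T\mid\omega_J)$ in two ways gives
\begin{align*}
d_{T\cup T'}(f)-d_{T'}(f)&=\delta(\omega_T)-\delta(\omega_T\mid f,\omega_J)\\
&\leq\delta(\omega_T)-\delta(\omega_T\mid f,\omega_{I\setminus T})=d_T(f).
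\end{align*}
Next, (a) and (b) give $\max(d_T(f),d_T(g))\leq d_T(f,g)\leq d_T(f)+d_T(g)$. This proves (ii) and half of (iii). For the other half put $U=T\cap S(f)$. Then $d_U(g)=0$ by (i), and so
\begin{align*}
d_T(f,g)-d_T(g)&=\delta(f\mid g,\omega_{I\setminus T})\geq\delta(f\mid g,\omega_{I\setminus U})\\
&=d_U(f,g)\geq d_U(f)=d_T(f).\qedhere
\end{align*}
\end{proof}

\subsection{Shuffles}
A \emph{shuffle} is an internal bijection $\Psi:\Omega_n\to\Omega_n$, for some standard $n$, with $\Sigma\Psi(\omega)=\Sigma\omega$ for all $\omega$. An \emph{output} is a coordinate of a shuffle, viewed as a variable on $\Omega_n$. An output of type $Z$ is uniform on $Z$. We first bound the supports of outputs on average.

\begin{lemma}\label{mean}
Every output $f$ satisfies $\E|S(f)|\leq2C_0$.
\end{lemma}
\begin{proof}
By symmetry suppose that $f$ has type $X$. Let $u_m=\Eo(w_1\mid\Sigma w)$, where $w$ is uniform on $\Omega_m$ and $w_1$ has type $X$. On $\Omega_{2m}$, listing the coordinates of type $X$ first, we have
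\begin{equation*}
\Eo(w\mid\Sigma w)\geq\sum_{i=1}^m\Eo(w_i\mid\Sigma w,w_1,\dots,w_{i-1})\geq mu_m.
\end{equation*}
For the second inequality, condition the $i$th term on all coordinates except $w_i,\dots,w_{i+m-1}$ and $m$ coordinates of type $Y$. By (\ref{total}), $u_m\leq2C_0\log4m$.

Suppose that $f$ is defined on $\Omega_n$. Regard $w\in\Omega_{nq}$ as $q$ independent elements $\omega^{(1)},\dots,\omega^{(q)}$ of $\Omega_n$. For $\mathbf j\in\{1,\dots,q\}^{2n}$ put $\omega^{\mathbf j}=(\omega_i^{(j_i)})_{i\leq2n}$. Choose $\mathbf j$ uniformly and independently of $w$, and put $g=f(\omega^{\mathbf j})$. For fixed $\mathbf j$, applying a shuffle to the coordinates $\omega^{\mathbf j}$ gives a shuffle of $\Omega_{nq}$. Hence $(g,\Sigma w)$ has the same distribution as $(w_1,\Sigma w)$.

If $j_i'\neq j_i$ then $f(\omega^{\mathbf j'})$ is a function of the coordinates of $w$ other than $\omega_i^{(j_i)}$. By (c), with $W$ a singleton, the equality $f(\omega^{\mathbf j'})=f(\omega^{\mathbf j})$ then almost surely forces $i\notin S(f)(\omega^{\mathbf j})$. Thus almost surely every $\mathbf j'$ giving the value $g$ agrees with $\mathbf j$ on $S(f)(\omega^{\mathbf j})$, and $\iota(g\mid w)\geq|S(f)(\omega^{\mathbf j})|\log q$. Therefore
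\begin{equation*}
\E|S(f)|\log q\leq\Eo(g\mid w)\leq\Eo(g\mid\Sigma w)=u_{nq}\leq2C_0\log4nq.
\end{equation*}
Let $q\to\infty$ through standard integers.
\end{proof}

Outputs whose mean support is nearly maximal have a useful property: a further shuffle can redistribute their supports, but can rarely make them overlap.

\begin{lemma}\label{disjoint}
Let $n\geq1$ and $\eta>0$ be standard. There are a product of copies of $X$ and $Y$, indexed by $I=I_1\sqcup\dots\sqcup I_{2n}$, and variables $x_i$ depending only on $\omega_{I_i}$, with the following properties. The tuple $x=(x_1,\dots,x_{2n})$ is uniform on $\Omega_n$. For every shuffle $\Psi$ of $\Omega_n$ the coordinates of $\Psi(x)$ are outputs, and their supports are pairwise disjoint with probability greater than $1-\eta$.
\end{lemma}
\begin{proof}
Let $\kappa_Z$ be the supremum of $\E|S(f)|$ over outputs of type $Z$. It is finite by Lemma \ref{mean}, so we can choose an output $f_Z$ of type $Z$ with $\E|S(f_Z)|>\kappa_Z-\eta/(2n)$. Let the $x_i$ be $n$ copies of $f_X$ and $n$ copies of $f_Y$, on disjoint blocks $I_i$ of coordinates.

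Apply within each block the shuffle defining $x_i$, and then apply $\Psi$ to the $2n$ coordinates holding the $x_i$. The composite is a shuffle, so the coordinates $z_j$ of $\Psi(x)$ are outputs and $\E\sum_j|S(z_j)|\leq n(\kappa_X+\kappa_Y)$. Since $x$ and $\Psi(x)$ determine one another, Lemma \ref{support}(ii) shows that $\bigcup_jS(z_j)$ is the disjoint union of the $S(x_i)$. Its mean size therefore exceeds $n(\kappa_X+\kappa_Y)-\eta$. Hence the non-negative integer $\sum_j|S(z_j)|-|\bigcup_jS(z_j)|$ has mean less than $\eta$.
\end{proof}

We can now replace the average bound by a sharp pointwise one. This is where the exponent $1/(k+1)$ matters.

\begin{lemma}\label{atmostk}
Every output $f$ satisfies $|S(f)|\leq k$ almost surely.
\end{lemma}
\begin{proof}
Suppose that the first coordinate of a shuffle $\Psi$ of $\Omega_n$ has type $Z$, and has support of size greater than $k$ with probability $\eta>0$. Take $x$ from Lemma \ref{disjoint}, and put $z=\Psi(x)$ and $d_{ij}=d_{I_i}(z_j)$. Resampling $\omega_{I_i}$ resamples $x_i$ uniformly, so $d_{ij}$ is $d_{\{i\}}(\Psi_j)$ evaluated at $x$. Thus with positive probability the $S(z_j)$ are pairwise disjoint and at least $k+1$ of the $d_{i1}$ are positive.

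On this event Lemma \ref{support} gives
\begin{equation*}
\sum_jd_{ij}=d_{I_i}(z)=d_{I_i}(x)=\delta(x_i)\quad\text{and}\quad\sum_id_{ij}\geq d_I(z_j)=\delta(z_j).
\end{equation*}
Since $\sum_i\delta(x_i)=\log|\Omega_n|=\sum_j\delta(z_j)$, each of the inequalities is an equality. In particular $\sum_id_{i1}=\log|Z|$. We can therefore fix $i$ and $P\subset I\setminus I_i$ so that the following event $\mathcal E$ has positive probability:
\begin{equation*}
0<d_{i1}\leq\frac{\log|Z|}{k+1},\qquad S(z_1)\subset I_i\cup P,\qquad S(z_j)\cap P=\emptyset\ \text{ for }j\neq1.
\end{equation*}

Adjoin an independent copy $\omega_{I_i'}$ of $\omega_{I_i}$, and use primes for variables and events computed with this copy in place of $\omega_{I_i}$. The event $\mathcal E$ contains an internal set of positive measure. The Cauchy--Schwarz inequality, applied to that set, shows that $\mathcal E\cap\mathcal E'$ has positive probability. Consider
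\begin{equation*}
\Delta=z_1-z_1'=x_i-x_i'-\sum_{j\neq1}(z_j-z_j').
\end{equation*}
Almost surely on $\mathcal E\cap\mathcal E'$, the first expression shows that $S(\Delta)\subset I_i\cup I_i'\cup P$, and the second that $S(\Delta)\cap P=\emptyset$. So $S(\Delta)\subset I_i\cup I_i'$. Lemma \ref{support}(i), in the enlarged product, now gives
\begin{equation*}
\delta(\Delta\mid\omega_{I_i'})=d_I(\Delta)=d_{I_i}(\Delta)=d_{i1},
\end{equation*}
where the last equality holds because $z_1'$ does not depend on $\omega_{I_i}$. As $d_{i1}>0$, rule (c) shows that $\Delta\neq0$ almost surely on this event.

It follows that there is a standard $L$ such that, with positive probability, $\Delta$ takes a non-zero value whose conditional probability given $\omega_{I_i'}$ is at least $L^{-1}|Z|^{-1/(k+1)}$. Let $V$ be the internal subgroup generated by all such values. It has rank at most $L|Z|^{1/(k+1)}$, and it depends only on $\omega_{I_i'}$, so it is independent of $z_1$. But $z_1$ is uniform on $Z$, and with positive probability it is congruent modulo $V$ to the different element $z_1'$ of $Z$. This contradicts (\ref{sparse}).
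\end{proof}

\subsection{Set pairs}
We use the following inequality of Bollob\'as \cite{Bo}. If $P_1,\dots,P_R$ and $Q_1,\dots,Q_R$ are sets of size at most $k$, and $P_s\cap Q_t=\emptyset$ exactly when $s=t$, then $R\leq\binom{2k}{k}$.

\begin{proof}[Proof of Proposition \ref{key}]
Put $R=\binom{2k}{k}+1$ and $\beta=\epsilon/(\binom{2k}{k}+\epsilon)$. By (\ref{hyp}), the fibres of $\Sigma$ on $\Omega_1$ with fewer than $R$ elements cover at most $\binom{2k}{k}|X+Y|\leq(1-\beta)|X||Y|$ points. Let $\Psi$ be a shuffle of $\Omega_1$ acting as a single cycle on each fibre. Take $x$ from Lemma \ref{disjoint} with $n=1$ and $\eta=\beta/R$, and write $\Psi^s(x)=(a_s,b_s)$ for $1\leq s\leq R$. With positive probability the $a_s$ are distinct and $S(a_s)\cap S(b_s)=\emptyset$ for every $s$. We work on this event, discarding null sets. By Lemma \ref{atmostk} all these supports have size at most $k$.

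Suppose that $S(a_s)\cap S(b_t)=\emptyset$ for some $s\neq t$. Then $\Delta=a_s-a_t=b_t-b_s$ has support disjoint from $S(a_s)$. Lemma \ref{support}(iii), with $T=I$, gives
\begin{equation*}
\delta(a_s\mid\Delta)=\delta(a_s)=\log|X|.
\end{equation*}
On the other hand $a_s\in X\cap(X+\Delta)$. Since $\Delta\neq0$, every element of this set is crowded modulo the subgroup generated by $\Delta$. By (\ref{sparse}) and (c) we get $\delta(a_s\mid\Delta)\leq\log(2|X|/\nu)$, which is strictly less than $\log|X|$ in $\Lambda$.

Hence $S(a_s)$ meets $S(b_t)$ whenever $s\neq t$. Bollob\'as's inequality gives $R\leq\binom{2k}{k}$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{exact}}

We return to finite subsets of $\F_2$-vector spaces. There are two steps: we remove the $\epsilon$ from the case $k=1$ of Theorem \ref{main}, and then compare the resulting cover with $F(K)$.

\subsection{Reaching $2K$ cosets}
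We factor out the span of a random sample, a device familiar from the work of Katz and Trevisan \cite{KT} on locally decodable codes.

\begin{lemma}\label{sample}
Let $(X,Y)$ be a $K$-pair in an $\F_2$-vector space. Put $N=|X|$ and suppose that $E=N-2K-1$ is positive. Then there is a subspace $V$ for which one of the following holds.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $\dim V=1$ and $N-|X/V|\geq\sqrt N$.
\item $\dim V\leq2304\sqrt N$ and $N-|X/V|\geq\min(E,N/2304)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that (i) fails, so that each non-zero vector is the sum of fewer than $\sqrt N$ unordered pairs from $X$. Let $\emptyset\neq W\subset X$ and $L\geq1$. For $x\in X$ let $\Gamma_x$ be the graph on $W\setminus\{x\}$ in which distinct $w,w'$ are adjacent if $x+w+w'\in X$. Its degrees are less than $2\sqrt N$. Let $e_x$ be its number of edges, and put
\begin{equation*}
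\sigma=\sum_{x\in X}\min(1,Le_x/|W|).
\end{equation*}
We claim that there is a subspace $V$ with
\begin{equation}\label{claim}
\dim V\leq6L\sqrt N\quad\text{and}\quad N-|X/V|\geq\sigma/24.
\end{equation}

We may assume that $\sigma>0$, and so $\sigma\geq1/N$. Sample each element of $W$ independently with probability $p=\min(1,L\sqrt N/|W|)$, and let $V$ be the span of the sample. The element $x$ is crowded if the sample contains an edge of $\Gamma_x$. The number of such edges has mean $\mu=p^2e_x$ and, since $p\sqrt N\geq1$, second moment at most
\begin{equation*}
\mu^2+\mu(1+4p\sqrt N)\leq\mu^2+5\mu p\sqrt N.
\end{equation*}
If $p<1$, the Cauchy--Schwarz inequality shows that $x$ is crowded with probability at least $\mu/(\mu+5p\sqrt N)\geq\frac16\min(1,Le_x/|W|)$. If $p=1$ the final bound is trivial. By Chernoff's bound the sample has more than $6L\sqrt N$ elements with probability at most $2^{-6\sqrt N}\leq1/(12N^2)$. Hence some sample of at most this size makes at least $\sigma/6-1/(12N)\geq\sigma/12$ elements crowded. This proves (\ref{claim}).

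There are $|Y|(N-(|Y|+1)/2)$ two-element subsets of $X$ meeting $Y$. Call one \emph{repeated} if another has the same sum; two such subsets are necessarily disjoint. All the sums lie in $X+Y$, so the number $Q$ of repeated subsets satisfies
\begin{equation*}
Q\geq|Y|\big(N-(|Y|+1)/2-K\big)=|Y|(E+N-|Y|)/2.
\end{equation*}

If $|Y|\leq N/2$, take $W=Y$ and $L=2$. When $\{x,y\}$ is repeated and $y\in Y$, the vertex $y$ is not isolated in $\Gamma_x$. Therefore $|Y|N/4\leq Q\leq\sum_x\min(|Y|,2e_x)=|Y|\sigma$, and (\ref{claim}) gives (ii).

If $|Y|>N/2$, take $W=X$ and $L=384$. By (\ref{claim}) we may assume that $\sigma<24E$. Let $T=\{x:Le_x\geq N\}$, so that $|T|\leq\sigma$ and $\sum_{x\notin T}e_x\leq N\sigma/L$. Each $x$ lies in at most $2e_x$ repeated subsets, so
\begin{equation*}
NE/4\leq Q\leq\sigma^2/2+2N\sigma/L\leq12E\sigma+NE/8.
\end{equation*}
Thus $\sigma\geq N/96$, and again (\ref{claim}) gives (ii).
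\end{proof}

\begin{proposition}\label{twoK}
There is an absolute constant $C_1$ such that every set $A$ of doubling at most $K$ in an $\F_2$-vector space lies in at most $2K$ cosets of a subspace of size at most $2^{C_1\sqrt K}|A|$.
\end{proposition}
\begin{proof}
Theorem \ref{main} gives $H$ with $|H|\leq2^{O(\sqrt K)}|A|$ and $|A/H|\leq3K$. Starting from $X=A/H$, apply Lemmas \ref{level} and \ref{sample} repeatedly until $|X|\leq2K+1$. Every step except possibly the last lowers $\sqrt{|X|}$ by at least a constant multiple of the dimension it uses, and the last uses dimension $O(\sqrt K)$. The total dimension is therefore $O(\sqrt K)$. Finally merge two cosets if necessary.
\end{proof}

\subsection{Separating the cosets}
If the cosets meeting $A$ satisfy an additive relation, we can remove two of them for the price of one dimension. If they do not, we can make them independent without changing the doubling.

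\begin{proof}[Proof of Theorem \ref{exact}]
The set $\{0,e_1,\dots,e_n\}\subset\F_2^n$ with $n=\lfloor2K\rfloor-2$ has doubling at most $K$, so $F(K)\geq4^K/(16K)$.

Take $H$ from Proposition \ref{twoK}, and put $s=\lceil C_1\sqrt K+\log_2(16K)\rceil$. If $A/H$ contains distinct elements $a,b,c,d$ with $a+b=c+d$, enlarge $H$ by adjoining $a+b$. This doubles $|H|$ and lowers $N=|A/H|$ by at least $2$. Repeat until either $s$ steps have been made or no such elements remain. Throughout we have $|H|\leq2^{O(\sqrt K)}|A|$ and $N\leq2K$. If $s$ steps are made, then
\begin{equation*}
2^{N-1}|H|\leq2^{2K-2s}2^{C_1\sqrt K+s}|A|\leq F(K)|A|.
\end{equation*}

Otherwise write $A=\bigcup_{i=1}^N(a_i+A_i)$, where $0\in A_i\subset H$ and the $a_i$ are distinct modulo $H$. The sums $a_i+a_j$ with $i<j$ are distinct and non-zero modulo $H$, so
\begin{equation*}
|A+A|=\Big|\bigcup_i(A_i+A_i)\Big|+\sum_{i<j}|A_i+A_j|.
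\end{equation*}
Replace $H$ by the span of the $A_i$, which does not change $N$. The set $\widetilde A=\bigcup_i\{e_i\}\times A_i\subset\F_2^N\times H$ has $|\widetilde A|=|A|$ and $|\widetilde A+\widetilde A|=|A+A|$. The smallest coset containing it has size $2^{N-1}|H|$, so $2^{N-1}|H|\leq F(K)|A|$ by the definition of $F$. This proves the first assertion.

Now let $M\leq2K-C\sqrt K$ be a positive integer. If $M\leq N$, then at most $N-M$ mergers give a cover by at most $M$ cosets of a subspace of size at most $2^{N-M}|H|\leq2^{1-M}F(K)|A|$. If $M>N$, then $H$ itself will do when $C$ is large enough, because $2^{1-M}F(K)\geq2^{C\sqrt K}/(8K)$. Thus $F_M(K)\leq2^{1-M}F(K)$. The reverse inequality follows from the monotonicity of $2^{M-1}F_M(K)$.
\end{proof}

\section{Concluding remarks}

Proposition \ref{iterate} holds in every abelian group, so Theorem \ref{main} extends to settings with a substitute for (\ref{pfr}). In a group of exponent $r$, a set $A$ of doubling at most $K$ lies in $(2K)^{O(r^3)}$ cosets of a subgroup of size at most $|A|$ \cite[Theorem 1.1]{GGMT2}. Hence Theorem \ref{main} holds there, with the implied constant depending also on $r$. If instead $A\subset\mathbb Z^d$, then some $A'\subset A$ with $|A'|\geq K^{-O(1)}|A|$ lies in a translate of a real subspace $U$ of dimension $O(\log K)$ \cite[Theorem 1.3]{GGMT}. Since $|A/U||A'|\leq|A+A|$, it follows that $A$ lies in $(\binom{2k}{k}+\epsilon)K$ translates of a subspace of dimension $O_{k,\epsilon}(K^{1/(k+1)})$.

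Some questions remain. We have removed the $\epsilon$ from Theorem \ref{main} only for $k=1$. At the isolated values $\lambda=\binom{2k}{k}$ with $k\geq2$, our results place the order of $\log F_{\lambda K}(K)$ between $K^{1/(k+1)}$ and $K^{1/k}$ but do not determine it. We also do not know whether the leading constant in (\ref{lower}) is the true one between consecutive thresholds. The ultraproduct argument gives no explicit values for the implied constants.

\end{document}
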